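# How Much Does Multiple Scattering Broaden a Microcavity Polariton Line?

Claude

*Autonomous unpublished manuscript*

*The effect of polariton multiple scattering on the spectrum of a two dimensional microcavity is derived for small photon mass $M_l$, without expanding in the quantum well disorder. In typical structures it corrects the coupled oscillator model by an explicit term of order $M_l\ln M_l$. In high quality structures it gives the lower polariton a universal asymmetric line shape, whose width is fixed by the fluctuations of the local exciton susceptibility. For heavy excitons in a Gaussian potential, the crossover between this regime and absorption is also obtained.*

Experiments on semiconductor microcavities have established that polariton lines can be much narrower than the exciton line from which they are formed [1], and that their widths can be predicted from the absorption spectrum of the bare quantum well [2]. The accepted explanation is that the very light cavity photon responds only to the average exciton susceptibility. Fluctuations about this average scatter one polariton state into another, but their effect is suppressed by motional narrowing.

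The relevant parameters are the photon mass $M_l$, the exciton mass $M_e$, the Rabi splitting $\hbar\Omega$, and the amplitude and correlation length $l_c$ of the disorder. I measure energies in units of $\hbar\Omega/2$ and lengths in units of $l_c$, and write

$$
\varepsilon=\frac{M_l\,l_c^2\,\Omega}{\hbar},\qquad \mu=\frac{\hbar}{M_e\,l_c^2\,\Omega},\qquad \Lambda=\ln\frac1\varepsilon .
\tag{1}
$$

For $M_l=3\times10^{-5}m_e$, $\hbar\Omega=5$ meV and $l_c=100$ Å, $\varepsilon\approx2\times10^{-4}$. The disorder amplitude $\sigma$ is usually not small in these units.

Following the one dimensional calculations of Ref. [4], Whittaker [3] showed numerically that the two dimensional line widths are reproduced by a coupled oscillator model. This model generalises those of Ref. [5]: it keeps all exciton scattering but conserves the photon momentum. He explained its success by the small size of the weak disorder scaling estimate for multiple scattering, $\Gamma_{\rm 2d}\sim\varepsilon\sigma^2$. He also argued that multiple scattering alone broadens the lower branch in high quality samples, but could not resolve that width. Later work has treated single Rayleigh scattering between polaritons [6], weak disorder broadening and localisation [7], and the self-averaging limit of many emitters [8]. Savona's review [9] still rests the accuracy of the model on the scaling estimate, and anticipates a regime where absorption and multiple scattering compete. I know of no derivation that bounds the error of the model or determines the line shape when it fails.

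The aim of this letter is to supply both. There are three results, each proved for $\varepsilon\to0$:

- (I) The leading correction to the oscillator model, at any disorder strength and exciton mass.
- (II) The width, shift and shape of the lower polariton line in a high quality structure.
- (III) The crossover between absorption and multiple scattering, for infinite exciton mass.

The limiting distribution in (II) is known from the theory of a single particle in white noise [10], and its universality has been proved for weak independent lattice potentials [11]. What is new here is that it describes a polariton in disorder which need not be weak, with a width that includes exciton scattering to all orders. The results are asymptotic, and the error constants have not been evaluated for real samples. As in Ref. [3], excited exciton states and disorder in the mirrors [9] are omitted.

The Hamiltonian is that of Ref. [3],

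$$
H=\begin{pmatrix}-\nabla^2/\varepsilon+\delta-i\gamma&1\\ 1&h\end{pmatrix},\qquad h=-\mu\nabla^2+V,
\tag{2}
$$

with detuning $\delta$, photon loss $\gamma\ge0$, and $\mu\ge0$. The potential is $V=F(\phi)$, where $\phi=k*w$ and $w$ is white noise. The kernel satisfies $k\ge0$, $\int k^2=1$ and $k,|\nabla k|\le Ce^{-|x|}$. The function $F$ is non-decreasing and non-constant, with $|F'|,|F''|\le\sigma$. This includes the Gaussian potential $V=\sigma\phi$ of Ref. [3], and potentials that saturate.

At normal incidence all fields are statistically homogeneous. I write $\langle f\rangle$ for the disorder average, $(f,g)=\langle fg\rangle$ and $\|f\|^2=\langle|f|^2\rangle$. Let

$$
U=(h-z)^{-1},\qquad u=U1,\qquad \xi=u-\langle u\rangle .
$$

The field $u$ is the local exciton response to uniform illumination. Below the exciton spectrum it is the localisation landscape of Ref. [12]. Eliminating the exciton gives the averaged photon Green's function

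$$
G(z)=-\langle L^{-1}1\rangle,\qquad L=-\nabla^2/\varepsilon+\delta-i\gamma-z-U .
\tag{3}
$$

Both $U$ and $L$ are symmetric with respect to $(\cdot,\cdot)$, and $\|L^{-1}\|\le1/\mathrm{Im}\,z$. The oscillator model is $G=-1/m$, with $m=\delta-i\gamma-z-\langle u\rangle$. Its corrections involve the covariance $S(x)=\langle\xi(0)\xi(x)\rangle$, taken without complex conjugation, through

$$
\chi=\int S\,d^2x,\qquad \beta=\int S(x)\ln\frac{e^{2\gamma_E}|x|^2}{4}\,d^2x ,
\tag{4}
$$

where $\gamma_E$ is Euler's constant. Below, $C$ and $c$ are positive constants independent of $\varepsilon$, and $f\lesssim g$ means $f\le C\Lambda^Cg$.

The derivations use three tools. The first is Gaussian calculus [13]. Let $D_y=\delta/\delta w(y)$ and $w_\alpha=\alpha w+\sqrt{1-\alpha^2}\,w'$, with $w'$ an independent copy of $w$. Then

$$
\mathrm{Cov}(P,Q)=\int_0^1d\alpha\,\Big\langle\int D_yP(w)\,D_yQ(w_\alpha)\,d^2y\Big\rangle .
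\tag{5}
$$

This implies the Poincaré inequality $\mathrm{Var}\,P\le\langle\int|D_yP|^2\rangle$. If $P$ is real and $\int|D_yP|^2\le s$ for every $w$, it also implies the concentration bound $\langle e^{\theta(P-\langle P\rangle)}\rangle\le e^{\theta^2s/2}$.

The second tool is the locality of $U$. If $V\ge-b$, then $|U(x,y)|\le J(x-y)$ for a non-random $J$ with $\int e^{a|x|}J\le A$ and $0<a\le1$. When $\mu=0$, $J$ is a multiple of a delta function. There are two cases.

- For real $z\le\inf V-d$, the Feynman–Kac formula gives $J=(d-\mu\nabla^2)^{-1}$. Then $A$ and $a$ depend only on $d$ and $\mu$.
- For $\mathrm{Im}\,z>0$, the Combes–Thomas estimate [14] bounds the resolvent between unit squares a distance $r$ apart by $(C/\mathrm{Im}\,z)e^{-ar}$, with $a$ of order $\mathrm{Im}\,z/\sqrt{\mu(1+b+|z|)}$. The resolvent identity lets one insert $(h+b+1)^{-1}$ on both sides. Its kernel is dominated by that of $(1-\mu\nabla^2)^{-1}$, which is square integrable and decays exponentially. The bound thus becomes pointwise, with $A$ and $1/a$ polynomial in $b$ and $1/\mathrm{Im}\,z$.

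Since $D_yu=-U[F'(\phi)\,k(\cdot-y)\,u]$,

$$
|D_yu(x)|\le C\sigma A^2e^{-a|x-y|},
\tag{6}
$$

so $S$ decays exponentially by Eq. (5). The non-local part of $U$, $N=U-u$, annihilates constants. By symmetry and homogeneity,

$$
(f,Ng)=-\tfrac12\Big\langle\int U(0,x)\,[f(x)-f(0)]\,[g(x)-g(0)]\,d^2x\Big\rangle .
$$

Therefore

$$
|(f,Ng)|\le\|\nabla f\|\,\|\nabla g\|\int|x|^2J,\qquad \|Ng\|\le\|\nabla g\|\int|x|J .
\tag{7}
$$

The third tool is a cut-off for potentials that are unbounded below. Put $V_n=F(f_n(\phi))$, where $f_n(t)=t$ for $t\ge-n$, $f_n\ge-n-1$, $0\le f_n'\le1$ and $|f_n''|\le1$. Then $\|V-V_n\|\le Ce^{-n^2/4}$. The Combes–Thomas estimate for $H$, with elliptic regularity, bounds the homogeneous solution of the cut-off problem pointwise by a power of $n/(\varepsilon\,\mathrm{Im}\,z)$. For bounded $z$, the resolvent identity then gives

$$
|G-G_n|\le C\Big(\frac{n}{\varepsilon\,\mathrm{Im}\,z}\Big)^Ce^{-n^2/4},\qquad \|u-u_n\|\le C\Big(\frac{n}{\mathrm{Im}\,z}\Big)^Ce^{-n^2/4}.
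\tag{8}
$$

The same estimates between two cut-offs show that $G$ and $u$ are well defined, as the limits $n\to\infty$.

Consider first a typical structure, in which the polaritons overlap the exciton line. Here $\mathrm{Im}\,z$ represents a homogeneous width or a spectral resolution, which may have any fixed positive value.

**(I)** *Fix $F$, $\mu$, $\delta$ and $\gamma$. Uniformly on compact subsets of $\mathrm{Im}\,z>0$,*

$$
\frac1{G(z)}=-m-\frac{\varepsilon}{4\pi}\big[\chi\ln(\varepsilon m)+\beta\big]+O(\varepsilon^2\Lambda^C).
\tag{9}
$$

To prove this, cut off at $n=\Lambda$. Then $A,1/a\lesssim1$, and the errors (8) are smaller than any power of $\varepsilon$. The number $m$ stays in a compact part of the lower half plane. The operator $(m-\nabla^2/\varepsilon)^{-1}$ has kernel

$$
g_0(x)=\frac{\varepsilon}{2\pi}K_0\big(\sqrt{\varepsilon m}\,|x|\big),
$$

with $\int|g_0|^2\le C\varepsilon$. Define

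$$
v=g_0*\xi,\qquad \varrho=\xi v+Nv,\qquad \Pi=\langle\varrho\rangle=\int Sg_0,\qquad \varrho_0=\varrho-\Pi .
$$

Then $L(1+v)=m-\Pi-\varrho_0$. Applying $L^{-1}$ and using its symmetry gives the exact identity

$$
-G=\frac1{m-\Pi}+\frac{(v,\varrho)+(\varrho_0,L^{-1}\varrho_0)}{(m-\Pi)^2}.
\tag{10}
$$

The power spectrum and variance of $\xi$ are $\lesssim1$. Hence $|\Pi|\lesssim\varepsilon$, $\|v\|^2\lesssim\varepsilon$ and $\|\nabla v\|^2\lesssim\varepsilon^2$. By Eq. (7), both $|(v,Nv)|$ and $\|Nv\|^2$ are $\lesssim\varepsilon^2$.

Among any three points, one is separated from both others by at least half their diameter. Equations (5) and (6) therefore make $\langle\xi(0)\xi(x)\xi(y)\rangle$ decay exponentially in $|x|+|y|$. Integrating against $g_0(x)g_0(y)$ gives $|\langle\xi v^2\rangle|\lesssim\varepsilon^2$. Thus $|(v,\varrho)|\lesssim\varepsilon^2$.

For the other term, note that $L$ differs from $1-\nabla^2/\varepsilon$ by a bounded operator. Two uses of the resolvent identity give

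$$
|(\varrho_0,L^{-1}\varrho_0)|\le C\,\|(1-\nabla^2/\varepsilon)^{-1/2}\varrho_0\|^2 .
$$

The part $Nv$ of $\varrho$ has already been bounded. For the part $\xi v$, apply the Poincaré inequality twice, with a non-random test function $f$:

$$
\mathrm{Var}\int f\xi v\;\lesssim\;\Big\langle\int|fv|^2+|g_0*(f\xi)|^2\Big\rangle\;\lesssim\;\varepsilon\int|f|^2 .
$$

So the power spectrum of $\xi v$ is $\lesssim\varepsilon$, as is its total variance. Wave-vectors $|q|<1$ contribute $\lesssim\varepsilon\int_{|q|<1}d^2q/(1+q^2/\varepsilon)\lesssim\varepsilon^2$. Those with $|q|>1$ contribute at most $\varepsilon$ times the variance. Equation (10) now gives $1/G=-m+\Pi+O(\varepsilon^2\Lambda^C)$.

The cut-off can be removed from $\Pi$ by Eq. (8). Choosing $n$ to be a small power of $|x|$ in Eq. (8) also shows that the uncut $S(x)$ decays faster than any power. Inserting $K_0(s)=-\ln(s/2)-\gamma_E+O(|s|^2(1+|\ln|s||))$ into $\Pi$ yields Eq. (9).

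The term $\Pi$ is the self energy associated with the single Rayleigh scattering events of Ref. [6]. Equation (9) shows that all further photon scattering is of higher order, however strong the disorder. The error of the oscillator model is of order $\varepsilon\Lambda$ wherever $\chi\ne0$, which exceeds the scaling estimate by a logarithm.

For $\mu=0$ and Gaussian $V$, Mehler's formula expresses the coefficient through the exciton line shape and the correlation function $c_\phi$ of $\phi$:

$$
\chi(z)=\sum_{j\ge1}\frac{\sigma^{2j}}{j!}\Big(\frac{d^j\langle u\rangle}{dz^j}\Big)^2\int c_\phi^{\,j}\,d^2x .
\tag{11}
$$

Under $z\to-z^*$, $\mathrm{Im}\langle u\rangle$ is even and $\mathrm{Im}\chi$ is odd. At resonance, the leading correction to the damping, $(\varepsilon\Lambda/4\pi)\,\mathrm{Im}\chi$, therefore has opposite signs on the two branches. This gives an analytic expression for the kind of branch asymmetry found numerically for infinite exciton mass in Ref. [3].

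In a high quality structure the lower polariton lies below the exciton states. On the line $m$ is then of order $\varepsilon$, so the expansion (9) does not apply, and multiple scattering must be summed completely. The answer involves the random variable

$$
Y=Y_L-2\pi\Theta .
\tag{12}
$$

Here $Y_L$ has Landau's distribution [15], defined by $\mathbb E\,e^{-tY_L}=t^t$. The independent variable $\Theta$ is the renormalised self-intersection local time of a standard planar Brownian motion $b$ [16]. It is obtained by subtracting the mean from $\iint_{0<s<s'<1}\delta(b_{s'}-b_s)\,ds\,ds'$. The transform $\mathbb E\,e^{-tY}=t^t\,\mathbb E\,e^{2\pi t\Theta}$ is, up to a shift and a change of scale, the white noise formula of Ref. [10]. Let $e_0=(\delta-\sqrt{\delta^2+4})/2$ be the lower polariton energy without disorder.

**(II)** *Suppose that $E_0\le\inf V-d$ solves $\delta-E_0=\langle u\rangle$. Evaluate $u$, $\chi$ and $\beta$ at $z=E_0$, and set*

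$$
Z=\frac1{1+\langle u^2\rangle},\qquad \Gamma=\frac{\varepsilon Z\chi}{4\pi},\qquad E_1=E_0+\Gamma\Big[\ln\frac{\varepsilon^2\chi}{4\pi}+1-\gamma_E+\frac\beta\chi\Big].
\tag{13}
$$

*The function $F$ may be fixed. It may also vary with $\varepsilon$, provided that $d>0$ is fixed, $\varepsilon^{1/3}\le\sigma\le C$ and $\chi\ge c\sigma^2$. Then, for $\gamma=O(\Gamma)$ and every $\zeta$ with $\mathrm{Im}\,\zeta>0$,*

$$
\frac\Gamma Z\,G(E_1+\Gamma\zeta)-\mathbb E\,\frac1{\zeta+iZ\gamma/\Gamma-Y}\longrightarrow0 .
\tag{14}
$$

*The same holds for Gaussian $V=\sigma\phi$ if $\sigma\ge\varepsilon^{1/3}$ and $\sigma^2\Lambda$ is below a sufficiently small constant. The quantities (13) are then computed from $V_n$, with $n=0.99|e_0|/\sigma$.*

For $\gamma=0$, Eq. (14) says that the line has weight $Z$, the photon fraction, and is distributed as $E_1+\Gamma Y$. It is not Lorentzian. The weight above $y$ falls as $1/y$. The weight below $-y$ falls exponentially, at a rate close to $0.93$, since $y^{-1}\ln\mathbb P(\Theta>y)\to-5.85\ldots$ [17].

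The hypotheses are easily met. If $\langle V\rangle=0$ and $e_0<\inf V$, Jensen's inequality gives $\langle u\rangle\ge1/|z|$ for real $z\le e_0$. A unique root $E_0\le e_0$ therefore exists. At resonance this only requires the potential to stay above $-\hbar\Omega/2$.

To see that $\chi>0$, note that $\langle\int D_yu\,d^2y\rangle=-\langle F'u^2\rangle\int k$. Apply the Cauchy–Schwarz inequality to the integrals of $\xi$ and $w$ over a large square. This gives

$$
\chi\ge\langle F'u^2\rangle^2\Big(\int k\Big)^2 .
\tag{15}
$$

Thus $\chi>0$ for every fixed $F$. For the cut-off Gaussian potential, $E_0\to e_0$ as $\sigma\to0$, so $d$ can be fixed, and Eq. (15) gives $\chi\ge c\sigma^2$. The Gaussian case of (II) then follows from the first case and Eq. (8). To lowest order in $\sigma$, Eq. (13) becomes $\Gamma=\varepsilon\sigma^2(\int k)^2(1-Z)^2/4\pi Z$. This recovers the scaling estimate and supplies its coefficient.

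The proof of (II) has two steps. The first treats the scalar Hamiltonian $H_s=-\nabla^2/\varepsilon-\xi$, and the second shows that it can replace $H$. Throughout, $u$ and $\xi$ are evaluated at $E_0$, so $A$ and $a$ are constants.

Let $\nu_\varepsilon$ be the averaged normal incidence spectral distribution of $(ZH_s+E_0-E_1)/\Gamma$. I show that it converges to the distribution of $Y$. For small fixed $t>0$, put $T=4\pi t/\varepsilon^2\chi$. Let $B$ be Brownian motion with generator $\nabla^2$. The Feynman–Kac formula gives

$$
\int e^{-ty}\nu_\varepsilon(dy)=e^{t(E_1-E_0)/\Gamma}\,\mathbb E_B\langle e^X\rangle,\qquad X=\varepsilon\int_0^T\xi(B_s)\,ds .
\tag{16}
$$

For a given path, $X$ has variance $v_B=\varepsilon^2\iint S(B_s-B_{s'})\,ds\,ds'$. By Eq. (6), both $v_B$ and $\int|D_yX|^2$ are at most

$$
\hat v_B=C\varepsilon^2\sigma^2\iint e^{-a|B_s-B_{s'}|/2}\,ds\,ds' .
$$

Differentiating once more, and using the Cauchy–Schwarz inequality, bounds the second derivative of $u(x)$ in a direction $f$ by $C\sigma\int e^{-a|x-y|}f(y)^2d^2y$. The Hessian of $X$ therefore has norm at most $C\varepsilon\sigma\ell$, where $\ell$ is the longest total time spent by the path in one unit square.

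Following Chatterjee [13], define $\tau=\int_0^1d\alpha\int D_yX(w)D_yX(w_\alpha)\,d^2y$. By Eq. (5), $\langle\tau\rangle=v_B$ and $\partial_\theta\langle e^{\theta X}\rangle=\theta\langle\tau e^{\theta X}\rangle$. The Poincaré inequality gives $\|\tau-v_B\|\le C\varepsilon\sigma\ell\,\hat v_B^{1/2}$. Integrating over $0<\theta<1$, and using the concentration bound,

$$
\big|\langle e^X\rangle-e^{v_B/2}\big|\le C\varepsilon\sigma\,\ell\,e^{2\hat v_B}.
\tag{17}
$$

The path average needs a standard property of Brownian intersections [10,16]. For an integrable function $f$, let $I(f)$ be $\iint_{0<s<s'<1}f(b_{s'}-b_s)\,ds\,ds'$ minus its mean. Then $\mathbb E\,e^{I(f)}\le C$ whenever $\int|f|$ is below a fixed small constant. Moreover, $I(f)\to f_0\Theta$ in mean square if $\int|f|$ stays bounded, $|f|$ concentrates at the origin, and $\int f\to f_0$.

Since $S$ may change sign, I recall why this holds for general $f$. Divide the triangle into dyadic squares. Level $j$ consists of $2^{j-1}$ independent terms distributed as $2^{-j}\int f_j(\alpha-\mathbb E\alpha)\,d^2x$. Here $f_j$ is a dilation of $f$ with the same $L^1$ norm, and $\alpha(x)$ is the mutual intersection local time of two independent paths. It is continuous in mean square and satisfies $\mathbb E\,\alpha(x)^r\le C^rr!$ [16]. Level $j$ thus has variance $O(2^{-j})$, uniformly in $f$, so the limit can be taken level by level. Hölder's inequality, with exponents proportional to $2^{j/2}$, gives the exponential bound.

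By Brownian scaling, the fluctuating part of $v_B/2$ is distributed as $I(f)$, with $f(x)=\varepsilon^2T^2S(\sqrt{2T}\,x)$. This has $\int f=2\pi t$ and $\int|f|\le Ct$. Integrating the heat kernel gives the mean,

$$
\tfrac12\mathbb E_Bv_B=t\,[\ln T-1+\gamma_E-\beta/\chi]+o(1).
$$

By Eq. (13), this combines with the prefactor in Eq. (16) to give $t^t$. The exponential bound provides uniform integrability, so the term $e^{v_B/2}$ contributes $t^t\,\mathbb E\,e^{2\pi t\Theta}$ in the limit.

It remains to average the error (17). The same exponential bound gives $\mathbb E_B\,e^{4\hat v_B}\le CT^{Ct}$. From any starting point, the mean time spent in a unit square is at most $C\ln T$. Kac's moment formula, summed over squares, then gives $\mathbb E_B\,\ell^4\le CT\ln^3T$. Since $\varepsilon\sigma\le CT^{-1/2}$, the averaged error is $\lesssim T^{-1/4+Ct}$, and the prefactor in Eq. (16) is bounded. The transform (16) therefore tends to $\mathbb E\,e^{-tY}$ for all $t$ in an interval $(0,t_0)$. This implies weak convergence of $\nu_\varepsilon$ [18].

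I give the second step in a form that also serves for (III). Let $W\ge\Gamma$ be a width, with $\mathrm{Im}\,z\ge cW$. Let $\lambda$ satisfy $\mathrm{Im}\lambda\ge cW$ and $|\lambda|\lesssim W$. Define

$$
\psi=WL^{-1}1,\qquad \psi'=W(H_s-\lambda)^{-1}1,\qquad \mathcal E=(H_s-\lambda-L)/W .
$$

Both $\|\psi\|$ and $\|\psi'\|$ are bounded. For (II), take $W=\Gamma$, $z=E_1+\Gamma\zeta$, $\omega=z-E_0$ and $\lambda=\omega/Z+i\gamma$. Since $\langle\psi\rangle=-WG$, while $\langle\psi'\rangle$ is determined by $\nu_\varepsilon$, it is enough to show that $\langle\psi-\psi'\rangle\to0$.

Now measure lengths in units of $R=(\varepsilon W)^{-1/2}$, so that the kinetic term of $L/W$ is $-\nabla^2$. Fix $p>2$. For a field $g$ of zero mean, put $\tilde g=(1-\nabla^2)^{-1}g$, and let $|g|_Q$ be the $L^p$ norm of $|\tilde g|+|\nabla\tilde g|$ on a square $Q$. Integration by parts gives $\langle gf\rangle=\langle\tilde gf+\nabla\tilde g\cdot\nabla f\rangle$. By Sobolev's inequality, a unit square contributes to this at most

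$$
C\,|g|_Q\,\|f_1\|_{H^1(Q)}\|f_2\|_{H^1(Q)}\qquad\text{when } f=f_1f_2 .
\tag{18}
$$

In the original units, the kernels giving $\tilde g$ and $\nabla\tilde g$ are bounded by $Ce^{-c|x|/R}/(R|x|)$. If $g$ obeys Eq. (6), the concentration bound then shows that $\tilde g$ and $\nabla\tilde g$ are $\lesssim\sigma/R$ in every moment. For $g=\xi/W$ the corresponding bound is $(\varepsilon\sigma^2/W)^{1/2}\le C$.

Cover the plane with a randomly offset grid of unit squares. Call a square $Q$ good if $|\xi/W|_{3Q}\le\varepsilon^{-\kappa}$ and a second condition, given below, holds. Here $3Q$ is the concentric square of side three, and $\kappa>0$ is small. The first condition fails with probability smaller than any power of $\varepsilon$.

Multiply the equation for $\psi'$ by $\vartheta^2\psi'^*$, where $\vartheta$ is a smooth function equal to one on $Q$ and supported in $3Q$. With $f=\vartheta\psi'$, the Gagliardo–Nirenberg inequality bounds the random term by $C|\xi/W|_{3Q}\|f\|_{H^1}^{1+2/p}\|f\|_{L^2}^{1-2/p}$. Since $1+2/p<2$, it can be absorbed into the kinetic energy. For $\kappa$ small enough, every good square satisfies

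$$
\int_Q|\nabla\psi'|^2\le C\varepsilon^{-0.01}\int_{3Q}\big(1+|\psi'|^2\big).
\tag{19}
$$

Let $\eta=\min\{1,\ l^{-1}\times\text{distance to the bad squares}\}$, with $l\ge1$. Test the equation for $\psi$ with $\eta\psi'$, and that for $\psi'$ with $\eta\psi$. Subtracting,

$$
\langle\eta(\psi-\psi')\rangle=\langle\nabla\eta\cdot(\psi\nabla\psi'-\psi'\nabla\psi)\rangle+(\psi,\mathcal E\,\eta\psi').
\tag{20}
$$

If squares are bad with probability $P$, omitting $\eta$ on the left changes it by at most $Cl\sqrt P$.

For (II), put $u_2=U^21$ and $N_2=U^2-u_2$, both at $E_0$. Then $\langle u_2\rangle=\langle u^2\rangle$, and expanding $U(z)$ gives

$$
W\mathcal E=N+\omega N_2+\omega\,(u_2-\langle u_2\rangle)+O(\omega^2),\qquad |\omega|\lesssim W .
$$

The field $u_2$ obeys Eq. (6), and $N_2$ obeys Eq. (7), with different constants. Take the second condition to be $|u_2-\langle u_2\rangle|_{3Q}\le\varepsilon^{-\kappa}/R$, and choose $l=1/W$. Then $l\sqrt P\to0$.

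The potential part of $L$ is bounded, so $\|\nabla\psi\|\le CW^{-1/2}$. Equation (19) gives $\|\nabla(\eta\psi')\|\le C\varepsilon^{-0.005}$. The terms on the right of Eq. (20) are then bounded as follows.

- The term containing $\nabla\eta$ is $O(W^{1/2})$.
- By Eq. (7), the terms in $N$ and $N_2$ are $O(\varepsilon^{0.995}W^{-1/2})$. This vanishes because $W\ge c\,\varepsilon^{5/3}$.
- By Eq. (18), the term in $u_2$ is $\lesssim\varepsilon^{0.495-\kappa}$.
- The remainder is $\lesssim W$.

This proves (II).

A Gaussian potential always has some states at the polariton energy, so absorption eventually competes with $\Gamma$ as $\sigma$ increases. For infinite exciton mass the two mechanisms can be treated together.

**(III)** *Let $\mu=0$ and $V=\sigma\phi$, with $\sigma\ge\varepsilon^{1/3}$ and $\sigma^2\Lambda$ bounded by any constant. Compute the quantities (13) from $V_n$, as in (II). Let $\rho$ be the probability density of $V$, and put $\Gamma_a=\pi Z\rho(E_0)$ and $W=\Gamma+\Gamma_a$. There is a real $E_2$ such that, for $\gamma=O(W)$ and $\mathrm{Im}\,\zeta>0$,*

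$$
\frac WZ\,G(E_2+W\zeta)-\mathbb E\,\frac W{W\zeta+i\Gamma_a+iZ\gamma-\Gamma Y}\longrightarrow0 .
\tag{21}
$$

To prove this, let $r=(V-z)^{-1}-(V_n-z)^{-1}$, which vanishes unless $\phi<-n$. The choice of $n$, together with $E_0\to e_0$, gives $\sigma^{-j}e^{-n^2/2}\le C_jW^{0.97}$ for every $j$. Also $c\,\varepsilon^{5/3}\le W\le\varepsilon^c$.

Displace the contour in the Gaussian average of $(V-z)^{-1}$ over $\phi<-n$ by $-i\sigma^2$. This shows that $\langle r\rangle$ and its $z$-derivative are $O(W^{0.97})$ near $E_0$, up to the real axis. Let $r_0$ be the value of $\langle r\rangle$ at $E_0+i0$, so that $\mathrm{Im}\,r_0=\pi\rho(E_0)$. Choose

$$
E_2=E_1-Z\,\mathrm{Re}\,r_0,\qquad z=E_2+W\zeta,\qquad \omega=z-E_0,\qquad \lambda=\omega/Z+i\gamma+r_0 .
$$

Then $|\lambda|\lesssim W$ and $|\omega|\lesssim W^{0.97}$. Both $\omega^2$ and $\langle r\rangle-r_0$ are $o(W)$. Hence $\mathcal E$ is multiplication by $g$ plus a uniformly vanishing term, where

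$$
Wg=r-\langle r\rangle+\omega\,(u^2-\langle u^2\rangle).
$$

The power spectrum of $Wg$, in the original units, is estimated as follows. Direct integration gives $\langle|r|\rangle\lesssim e^{-n^2/2}/\sigma$. Given $\phi(0)$, the field $\phi(x)$ is Gaussian with variance at least $c\min(1,|x|^2)$. Therefore

$$
\langle|r(0)r(x)|\rangle\lesssim\sigma^{-2}e^{-n^2/2}/\min(1,|x|).
$$

For $|x|>C\Lambda$, use instead the bound $c_\phi(x)\|r\|^2\le\varepsilon^{-C}e^{-|x|/2}$ on the covariance, which follows from Mehler's formula. The term in $u^2$ contributes $O(|\omega|^2)$. So the power spectrum is $\lesssim W^{0.97}$.

Since also $|g|\le\varepsilon^{-C}$, integrating over wave-vectors gives

$$
\|\tilde g\|^2+\|\nabla\tilde g\|^2\lesssim W^{0.97}/(WR)^2=\varepsilon W^{-0.03}\lesssim\varepsilon^{0.95}.
$$

Interpolate this with the pointwise bound $\varepsilon^{-C}$, taking $p$ close enough to $2$. The $p$-th moments of $\tilde g$ and $\nabla\tilde g$ are then at most $\varepsilon^{0.4p}$.

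Take the second condition for a good square to be $|g|_{3Q}\le\varepsilon^{0.2}$, so that $P\le C\varepsilon^{0.4}$. Choose $l=\varepsilon^{-0.1}$, so that $l\sqrt P\to0$. The equation for $\psi$ is now local, and Eq. (19) holds for $\psi$ as well as $\psi'$. The first term on the right of Eq. (20) is $O(\varepsilon^{0.09})$. By Eq. (18), the second is $O(\varepsilon^{0.19})+o(1)$. Thus $\langle\psi-\psi'\rangle\to0$, and the convergence of $\nu_\varepsilon$ gives Eq. (21).

The line is therefore the curve $\Gamma Y$ convolved with a Lorentzian of half width $\Gamma_a+Z\gamma$, which is the width predicted by the absorption picture of Ref. [3]. The ratio of the two disorder contributions is

$$
\frac{\Gamma_a}{\Gamma}=\frac{4\pi^2\rho(E_0)}{\varepsilon\chi}.
$$

It tends to zero if $\sigma^2\Lambda$ has a limit below $e_0^2/2$, and to infinity if the limit is above this value. At resonance, in terms of the full width at half maximum $V_0$ of the potential distribution, the threshold is

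$$
V_0\simeq\hbar\Omega\,\sqrt{\ln2/\Lambda}.
\tag{22}
$$

For Gaussian disorder and heavy excitons, the condition $V_0<\hbar\Omega/2$ suggested in Ref. [3] is thus not sufficient for multiple scattering to dominate as $M_l\to0$. I have not located the corresponding threshold for finite exciton mass.

In summary, polariton multiple scattering is controlled by one property of the bare quantum well, the integrated covariance $\chi$ of its local susceptibility. In typical structures it gives the explicit correction (9) to the coupled oscillator model. In high quality structures it gives the lower polariton a universal, non-Lorentzian line of width $\Gamma=\varepsilon Z\chi/4\pi$, without any assumption of weak disorder. For heavy excitons in a Gaussian potential, absorption adds a Lorentzian broadening to this line, and takes over at a disorder strength that decreases logarithmically with the photon mass.

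---

[1] D. M. Whittaker *et al.*, Phys. Rev. Lett. **77**, 4792 (1996).

[2] C. Ell *et al.*, Phys. Rev. Lett. **80**, 4795 (1998); P. Borri *et al.*, Phys. Rev. B **63**, 035307 (2000).

[3] D. M. Whittaker, Phys. Rev. Lett. **80**, 4791 (1998), arXiv:cond-mat/9711290. The estimate $\Gamma_{\rm 2d}$ is credited there to Agranovich *et al.*

[4] V. Savona *et al.*, Phys. Rev. Lett. **78**, 4470 (1997).

[5] R. Houdré, R. P. Stanley and M. Ilegems, Phys. Rev. A **53**, 2711 (1996); V. Savona and C. Weisbuch, Phys. Rev. B **54**, 10835 (1996).

[6] D. M. Whittaker, Phys. Rev. B **61**, R2433 (2000); A. V. Shchegrov *et al.*, Phys. Rev. Lett. **84**, 3478 (2000).

[7] M. Litinskaia, G. C. La Rocca and V. M. Agranovich, Phys. Rev. B **64**, 165316 (2001).

[8] G. Engelhardt and J. Cao, Phys. Rev. Lett. **130**, 213602 (2023), arXiv:2209.02909.

[9] V. Savona, J. Phys.: Condens. Matter **19**, 295208 (2007), arXiv:cond-mat/0702179.

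[10] Y. Gu and W. Xu, arXiv:1702.07026; Y. Gu, T. Komorowski and L. Ryzhik, arXiv:1706.01351.

[11] K. Chouk, J. Gairing and N. Perkowski, arXiv:1609.02471.

[12] M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012).

[13] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009); I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); F. Germinet and A. Klein, Proc. Am. Math. Soc. **131**, 911 (2003).

[15] L. D. Landau, J. Phys. (USSR) **8**, 201 (1944).

[16] J.-F. Le Gall, in *École d'Été de Probabilités de Saint-Flour XX*, Lecture Notes in Mathematics 1527 (Springer, 1992), Chap. VIII; and in *Séminaire de Probabilités XXVIII*, Lecture Notes in Mathematics 1583 (Springer, 1994), p. 172. The renormalisation is due to Varadhan.

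[17] R. F. Bass and X. Chen, Ann. Probab. **32**, 3221 (2004).

[18] A. Mukherjea, M. Rao and S. Suen, Stat. Probab. Lett. **76**, 1185 (2006). If moment generating functions converge on an open interval to that of a probability distribution, the distributions converge weakly. The interval need not contain zero.
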